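\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\begin{document}

\begin{center}
{\large\bf On the bound states of a non-relativistic particle in a convex well:
optimal limits and the extremal role of the linear finite range potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We obtain the best possible limits on the classical action of every bound state of every convex potential well, of finite or infinite depth. No symmetry, differentiability or semiclassical limit is assumed. For the ground state, the lower limit is attained by the symmetric triangular well and by no other potential. For confining convex potentials, the action of the $n$-th level, in units of Planck's constant, ranges over exactly the interval $[\,n+0.43643\ldots,\,n+1)$. Optimal limits on the number of bound states are also found, both for convex wells and for wells of log-concave profile. For the triangular well itself we give a parametric formula for all excited levels, with an error bound valid at every depth.

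\section{Introduction}

Linearly rising potentials are a standard description of heavy quark pairs and of electrons at semiconductor interfaces. In both settings the linear shape is an idealisation, and one would like to know what remains of the spectrum when the shape is changed.

Rao and Kagali [1] proposed the {\it triangular well} of finite range,
\begin{equation}
V(x)=-v\,(1-|x|)\quad(|x|\le1),\qquad V(x)=0\quad(|x|>1),\label{tri}
\end{equation}
written here with $\hbar^2/2m=1$ and unit half-width. They solved a transcendental equation numerically for up to three levels. Castro and de Castro [2] showed that this equation is wrong, an absolute value having been lost. They gave the correct conditions for the two parities and solved them, again numerically.

For a well of general shape the natural guide is the {\it Bohr--Sommerfeld rule} $I(E_n)\approx n+\frac12$, $n=0,1,\ldots$, where
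\begin{equation}
I(E)=\frac1\pi\int_{V<E}\sqrt{E-V(x)}\;dx .
\end{equation}
Yafaev [3] and Kristiansen and Szmolyan [4] have justified it for smooth wells in the semiclassical limit. That the remainder stays bounded for a convex potential goes back to Hartman [5] and Titchmarsh [6]. Wei [7, Lemma 4.1] has recently given a counting estimate with the absolute constant $8$ for convex $C^2$ potentials on an interval. For the potentials $|x|^p$, del Valle and Turbiner [8] found that the correction to $n+\frac12$ is at most $\frac12$ in modulus.

The {\it number of bound states} has a literature of its own. Brau and Calogero [9] enclosed the number of S-wave states of a monotone potential between the semiclassical value plus and minus terms which grow logarithmically with the coupling. Ahmed {\it et al.} [10] noticed, in examples, that the semiclassical value fixes the number of levels of a Fermi well to within one. Related inequalities for the zeros of solutions of $\psi''+q\psi=0$, under concavity conditions on $q\ge0$, are due to Makai [11] and Elbert [12].

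In the present work we determine the exact range of $I(E_n)$ over all convex wells, for each $n$, and show that the well (\ref{tri}) supplies the lower end of this range (Theorem 1). We then find the optimal limits on the number of levels (Theorem 2) and a uniform formula for the excited levels of (\ref{tri}) (Theorem 3).

\section{The Schr\"odinger equation with a convex well}

Let $V$ be continuous on the real line. Suppose that $\Omega=\{V<0\}$ is a non-empty interval, and that $V\to0$ at any infinite end of $\Omega$. We call $V$ a {\it convex well} if it is convex on $\Omega$, and a {\it log-concave well} if $\ln(-V)$ is concave on $\Omega$. Every convex well is log-concave. So are the exponential, Gaussian, P\"oschl--Teller and Fermi wells.

A {\it confining convex potential} is convex on the whole line and tends to $+\infty$ at both ends. Subtracting a large constant turns it into a convex well containing any given level.

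Fix $E=-\kappa^2$ with $\min V<E<0$, and write the Schr\"odinger equation as
\begin{equation}
\psi''+q\psi=0,\qquad q=E-V .
\end{equation}
The function $q$ is positive on an interval $(x_-,x_+)$ and has a maximum at some point $x_0$. Since $h\mapsto\ln(e^h-\kappa^2)$ is increasing and concave, $\ln q$ is concave on this interval.

We work to the left of $x_0$, the right side being treated by reflection. Let $\psi$ be the solution decaying at $-\infty$. It has no zero for $x\le x_-$, and by Dirichlet's principle
\begin{equation}
y\equiv\frac{\psi'(x_-)}{\psi(x_-)}=\min_{f(x_-)=1}\int_{-\infty}^{x_-}\left[f'^2+(V-E)f^2\right]dx>0,\label{var}
\end{equation}
the minimum being attained at $f=\psi/\psi(x_-)$.

When $V\le0$ everywhere we also admit $E=0$. Then $(x_-,x_+)=\Omega$, and $\psi$ is the solution tending to $1$ at $-\infty$. This solution exists because, by log-concavity, $V$ decays at least exponentially.

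\subsection*{The Eigenvalue Equation}

On $(x_-,x_0]$ introduce the action and the usual modified Pr\"ufer angle [6, 9],
\begin{equation}
S=\int_{x_-}^x\sqrt q\,dx,\qquad \cot\theta=\frac{\psi'}{\sqrt q\,\psi},
\end{equation}
with $\theta$ continuous. For $E<0$ it starts from $\theta=0$, by (\ref{var}). For $E=0$ we have $\psi'=-\int_{x_-}^x q\psi\,dx=O(\sqrt q\,S)$, because $q$ is non-decreasing. Thus $\cot\theta=O(S)$, and $\theta$ starts from $\pi/2$.

With a dot denoting $d/dS$, the Schr\"odinger equation becomes
\begin{equation}
\dot\theta=1+g\sin2\theta,\qquad g=\frac{q'}{4q^{3/2}}\ge0 .\label{pr}
\end{equation}
In particular, $\theta$ meets the multiples of $\pi/2$ at isolated points and crosses them upwards.

Let $\theta_\pm$ and $S_\pm$ be the values reached at $x_0$ from the two sides. Put $D=\theta-S$ and $D_\pm=\theta_\pm-S_\pm$, so that
\begin{equation}
\Theta(E)\equiv\theta_-+\theta_+=\pi I(E)+D_-+D_+ .\label{Theta}
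\end{equation}
Sturm's oscillation theorem [13] states that the level $E_n$ exists and lies below $E$ if and only if $\Theta(E)>(n+1)\pi$. For $E<0$, equality holds if and only if $E=E_n$. The eigenvalue equation is therefore
\begin{equation}
I(E_n)=n+1-\frac{D_-+D_+}{\pi},\label{ev}
\end{equation}
and our task is to find the range of $D$.

\subsection*{Two Monotone Quantities}

Suppose first that $q$ is smooth. Log-concavity gives
\[
\dot g=\frac{(\ln q)''}{4q}-2g^2\le-2g^2 .
\]
Define $\varphi$ by $\cot\varphi=\cot\theta+g$, with $\varphi$ and $\theta$ lying in the same interval $[\ell\pi,(\ell+1)\pi)$, $\ell$ an integer. Then $\varphi\le\theta$. Differentiating with the help of (\ref{pr}), we find
\begin{align}
\frac{d}{dS}\left(D+g\cos^2\theta\right)&=-g^2\sin^22\theta+\dot g\cos^2\theta\le-g^2\sin^22\theta,\label{A}\\
\frac{d}{dS}\left(\varphi-S\right)&=-(\dot g+g^2)\sin^2\varphi\ge g^2\sin^2\varphi .\label{B}
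\end{align}
The first relation is a form of the integration by parts customary in this subject (see [6, 7]). The second expresses Makai's use [11] of the Liouville transformation.

Smoothness is not needed for the integrated inequalities. Take a closed interval inside $(x_-,x_0)$ at whose ends $q$ is differentiable, and convolve $\ln q$ with a narrow non-negative smooth kernel. The result is smooth, concave and non-decreasing on that interval. As the kernel shrinks it converges uniformly, and its derivative converges boundedly wherever $q$ is differentiable. By Gronwall's inequality the angles with the same initial value converge uniformly in $x$. Hence the integrals of (\ref{A}) and (\ref{B}) over the interval pass to the limit.

We also need a bound on $g$. If $q$ is concave, then $q'$ is non-increasing and $q'S\le\int q'\sqrt q\,dx=\frac23q^{3/2}$. If only $\ln q$ is concave, then $(q'/q)S\le\int q'q^{-1/2}dx=2\sqrt q$. Thus
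\begin{equation}
g\le\frac\lambda S,\qquad \lambda=\tfrac16\ \ \mbox{(convex)},\qquad\lambda=\tfrac12\ \ \mbox{(log-concave)} .\label{g}
\end{equation}
Equality holds when $q$ is respectively linear or exponential up to the point considered, and only then.

Two consequences follow.

\medskip\noindent
(a) {\it If $\theta=\pi/2$ at $S=S_1$, then $D\le\pi/2-S_1$ for $S\ge S_1$. Equality requires $g=0$ on $(S_1,S)$.}

Indeed, integrate (\ref{A}) and let the lower end tend to $S_1$, where $g\cos^2\theta\to0$. This includes the case $E=0$, $S_1=0$, since there $g\cos^2\theta=O(S)$ by (\ref{g}).

\medskip\noindent
(b) {\it If $\theta=\ell\pi$ at $S=S_2$, then $D\ge\ell\pi-S_2$ for $S>S_2$. The inequality is strict if $S_2=0$.}

Indeed, integrate (\ref{B}) and use $\theta\ge\varphi\ge\ell\pi$ beyond $S_2$. Strictness holds because $g>0$ near $x_-$.

\medskip
For $E<0$, statement (b) gives $D>0$. Further, $D<\pi/2$ is obvious while $\theta\le\pi/2$, and follows from (a) afterwards. Hence
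\begin{equation}
0<D<\frac\pi2\qquad(E<0).\label{crude}
\end{equation}

To go further we compare $c=\cot\theta$, which obeys $\dot c=-1-c^2-2gc$, with a solution $c_*$ of the same equation for $g=\lambda/S$. As long as both are finite, and provided they are integrable at $S=0$, subtraction gives
\begin{equation}
\frac d{dS}\left[M(c-c_*)\right]=2M\left(\frac\lambda S-g\right)c,\qquad M=S^{2\lambda}\exp\int_0^S(c+c_*)\,dS .\label{cmp}
\end{equation}

\subsection*{Comparison with the Linear Edge}

Consider a potential which is zero on the far left and then falls linearly with slope $-F$. Set
\[
t=F^{1/3}(x-x_-),\qquad k=\kappa F^{-1/3}.
\]
The solution satisfies $u''+tu=0$ on the slope, with $u'/u=k$ at the rim $t=-k^2$. In terms of the Airy functions [14] it is
\begin{equation}
u_k(t)=\Ai(-t)\cos\delta+\Bi(-t)\sin\delta,\qquad \delta(k)=\arctan\frac PQ,\label{u}
\end{equation}
where
\[
P=-\Ai'(k^2)-k\,\Ai(k^2),\qquad Q=\Bi'(k^2)+k\,\Bi(k^2).
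\]
We have $dP/dk=2k^2P-\Ai(k^2)$ and $dQ/dk=2k^2Q+\Bi(k^2)$. The Wronskian of the Airy functions then yields
\[
\frac{d\delta}{dk}=-\frac1{\pi(P^2+Q^2)} .
\]
So $\delta$ decreases from $\delta(0)=\pi/6$ to $\delta(\infty)=0$. The value $k=\infty$ describes a slope without a rim.

Let $p(k)=u_k'(0)/u_k(0)$. By (\ref{var}), applied to $V-E=\min(|t|,k^2)$, this quantity increases with $k$, starting from $p(0)=0$. Let $s_0(k)$ be the first positive zero of $u_k'$ for $k>0$, and define
\begin{equation}
\sigma(k)=\tfrac23\,s_0(k)^{3/2}.\label{sigma}
\end{equation}
By Sturm comparison, $s_0$ increases from $0$ to $1.018793\ldots$, the first zero of $\Ai'(-t)$. Consequently $2\sigma(k)/\pi$ increases from $0$ to
\begin{equation}
\gamma=\frac4{3\pi}(1.018793\ldots)^{3/2}=0.43643\ldots
\end{equation}
Denote by $\theta_k(S)$ the angle of $u_k$, where $S=\frac23t^{3/2}$ and $g=1/(6S)$. By (\ref{pr}), $\theta_k-S$ increases strictly from $0$ to $\pi/2-\sigma(k)$ on $0\le S\le\sigma(k)$.

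Now let $V$ be any convex well and $E<0$. Take $F=q'(x_-+0)$, which is finite and positive. Convexity on $\Omega$, together with $V\ge0$ outside $\Omega$, gives
\begin{equation}
V-E\ge\min\{F(x_--x),\,\kappa^2\}\qquad(x<x_-).\label{out}
\end{equation}
By (\ref{var}), $y\ge F^{1/3}p(k)$. Since the minimiser is positive, equality requires equality throughout (\ref{out}). For a confining convex potential the same holds with $\kappa$ and $k$ replaced by $\infty$.

Apply (\ref{cmp}) with $\lambda=\frac16$ and $c_*=\cot\theta_k$. As $S\to0$,
\[
c\sim y\,(3FS/2)^{-1/3},\qquad c_*\sim p(k)\,(3S/2)^{-1/3}.
\]
Hence $M(c-c_*)$ starts from $(2/3)^{1/3}[yF^{-1/3}-p(k)]\ge0$, and it does not decrease while $c>0$. It follows that $c\ge c_*>0$, that is $\theta\le\theta_k<\pi/2$, for $S<\sigma(k)$. There are now three cases.
\begin{itemize}
\item If $S_-<\sigma$, then $D_-\le\theta_k(S_-)-S_-<\pi/2-\sigma$.
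\item If $S_-\ge\sigma$ and $\theta_-<\pi/2$, then plainly $D_-<\pi/2-\sigma$.
\item Otherwise $\theta$ reaches $\pi/2$ at some $S_1\ge\sigma$, and (a) applies.
\end{itemize}
In every case
\begin{equation}
D_-\le\frac\pi2-\sigma(k).\label{sharp}
\end{equation}

Equality in (\ref{sharp}) requires $S_1=\sigma$ and $g=0$ beyond $\sigma$. Then $M(c-c_*)$ vanishes at $\sigma$, and so on all of $(0,\sigma)$. This forces equality in (\ref{out}) and $g=1/(6S)$ on $(0,\sigma)$. The potential therefore falls linearly from the rim to the value $E-F^{2/3}s_0(k)$, and is flat from there to $x_0$. Conversely, this shape gives equality.

Suppose that equality holds on both sides, with slopes $F_-$ and $F_+$. Then $E$ is the ground level of the symmetric triangular well with bottom $\min V$ and slope $F_-$, and also of that with slope $F_+$. The ground level increases strictly with the slope at fixed bottom, so $F_-=F_+$. By (\ref{Theta}), $E=E_n$ precisely when the flat part carries the action $n\pi$.

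Finally, given $k$ and $n$, take a symmetric trapezoid in which each slope carries an action $S\in(0,\sigma(k)]$. Choose the length of the flat part so that $\Theta=(n+1)\pi$. Then $D_\pm=\theta_k(S)-S$, which takes every value in $(0,\pi/2-\sigma(k)]$. Inserting (\ref{crude}) and (\ref{sharp}) in (\ref{ev}), we have proved the main result.

\begin{theorem}
(i) Every level of a log-concave well satisfies $n<I(E_n)<n+1$.

(ii) For a convex well, let $F_\pm$ be the moduli of the slopes of $V$ at the turning points of $E_n$, taken from the allowed side, and let $k_\pm=\sqrt{-E_n}\,F_\pm^{-1/3}$. Then
\begin{equation}
n+\frac{\sigma(k_-)+\sigma(k_+)}\pi\le I(E_n)<n+1 .\label{T1}
\end{equation}

(iii) For a confining convex potential,
\begin{equation}
n+\gamma\le I(E_n)<n+1,\qquad\gamma=0.43643\ldots\label{T2}
\end{equation}

Equality holds in (ii) or (iii) if and only if $V$ is a symmetric trapezoidal well whose flat bottom has length $n\pi/\sqrt{E_n-\min V}$. For $n=0$ this means, up to translation and scaling, the well (\ref{tri}) in (ii) and $|x|+{\rm const}$ in (iii). For each $n$, every value permitted by (i), by (iii), or by (ii) with prescribed $k_-=k_+$, occurs.
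\end{theorem}

\subsection*{The Number of Bound States}

Let $V\le0$ and $E=0$. Statement (a) with $S_1=0$ gives $D<\pi/2$.

For a lower limit, put $\mu=\frac12-\lambda$ and let $j$ be the first positive zero of the Bessel function $J_{-\mu}$. The function $f=S^\mu J_{-\mu}(S)$ solves $\ddot f+2\lambda\dot f/S+f=0$. Thus $c_*=\dot f/f=\cot\theta_*$ may be used in (\ref{cmp}). On $[0,j]$ the angle $\theta_*$ passes from $\pi/2$ to $\pi$. By (\ref{pr}), $\theta_*-S$ decreases there from $\pi/2$ to $\pi-j$.

While $\theta<\pi$ we have $c<0$, so $M(c-c_*)$ starts from zero and does not increase. Hence $\theta\ge\theta_*$, which implies $S<j$ and $D\ge\pi-j$. If $\theta$ reaches $\pi$, it does so at some $S_2\le j$, and (b) preserves the inequality. Therefore
\[
\pi-j\le D_\pm<\frac\pi2\qquad(E=0).
\]
With $\eta=2j/\pi-1$, Eqn.~(\ref{Theta}) becomes
\[
I(0)+1-\eta\le\Theta(0)/\pi<I(0)+1 .
\]
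So the level $E_n$ is present if $I(0)>n+\eta$, and absent if $I(0)\le n$.

Neither statement can be improved for any $n\ge1$. Join two linear (respectively exponential) sides, each of action $j$, by a flat part of action $(n-1)\pi$. Then $I(0)=n+\eta$ and $\Theta(0)=(n+1)\pi$, so $E_n$ is absent. On the other hand, if the sides of a trapezoid carry vanishingly small action, then $D_\pm\to\pi/2$. So $E_n$ can be present for any prescribed $I(0)>n$. With $\lceil z\rceil$ denoting the least integer not below $z$, we conclude as follows.

\begin{theorem}
The number $N$ of bound states of a well $V\le0$ satisfies
\begin{equation}
\lceil I(0)-\eta\rceil\le N\le\lceil I(0)\rceil,\label{count}
\end{equation}
where
\[
\eta=\frac2\pi\,j_{-1/3,1}-1=0.18815\ldots\quad\mbox{for convex wells},
\]
\[
\eta=\frac2\pi\,j_{0,1}-1=0.5309\ldots\quad\mbox{for log-concave wells}.
\]
In neither class can $\eta$ be lowered, or a positive constant be subtracted from $I(0)$ on the right.
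\end{theorem}

\subsection*{The Levels of the Triangular Well}

For the well (\ref{tri}) we have $F=v$ and $E=-k^2v^{2/3}$, and the centre lies at $t=v^{1/3}-k^2$. By symmetry the eigenvalue equation is
\[
\theta_k(S)=(n+1)\frac\pi2 .
\]
It has a single root $S_n(k)$, and $S_n>n\pi/2$ by (\ref{crude}). With $s_n=(3S_n/2)^{2/3}$, the $n$-th level traces the curve
\begin{equation}
v=\left[k^2+s_n(k)\right]^3,\qquad E_n=-k^2v^{2/3},\qquad0<k<\infty .\label{curve}
\end{equation}
This is equivalent to the parity conditions of [2]. We now solve for $s_n$, $n\ge1$, with a controlled error.

For odd $n$ put $w=t^{1/4}u_k$ and $b=5/72$. For even $n$ put $w=t^{-1/4}u_k'$ and $b=-7/72$. In both cases
\[
\ddot w+\left(1+\frac{2b}{S^2}\right)w=0,\qquad w(S_n)=0 .
\]
Introduce $\alpha=S-b/S$. For $S\ge n\pi/2$ we have $\dot\alpha>1$ if $n$ is odd, and $0.99<\dot\alpha<1$ if $n$ is even. The function $W=\dot\alpha^{1/2}w$ obeys
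\[
\frac{d^2W}{d\alpha^2}+(1-\rho)W=0,\qquad\rho=\frac{b\,(b+3\dot\alpha^{-2})}{S^4\dot\alpha^2}.
\]
Define $\beta$ by $\tan\beta=W/(dW/d\alpha)$, with $\beta=0$ at $S_n$. Then $d\beta/d\alpha=1-\rho\sin^2\beta$.

At the $i$-th subsequent zero of $w$ we have $\beta=i\pi$ and $\theta_k=(n+1)\pi/2+i\pi$. The asymptotic forms of the Airy functions [14] give $\theta_k-S\to\pi/4+\delta$, the multiple of $\pi$ being fixed by (\ref{crude}). Along these zeros, therefore, $\beta-\alpha\to\delta-(2n+1)\pi/4$. Integrating the equation for $\beta$, we obtain
\begin{equation}
S_n-\frac b{S_n}=B-r,\qquad B=\frac{(2n+1)\pi}4-\delta(k),\qquad r=\int_{S_n}^\infty\rho\,\dot\alpha\sin^2\beta\,dS .
\end{equation}

The quantity $S^4|\rho|\dot\alpha$ is below $b(b+3)$ for odd $n$ and below $3|b|$ for even $n$. In either case $|r|<0.098\,S_n^{-3}$. Omitting $r$ leaves a quadratic equation, whose larger root is
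\begin{equation}
\hat S_n(k)=\tfrac12\left(B+\sqrt{B^2+4b}\right);\qquad\mbox{put}\quad\hat s_n=(3\hat S_n/2)^{2/3}.\label{hat}
\end{equation}
Since $B\ge n\pi/2+\pi/12>\alpha(n\pi/2)$, this root also exceeds $n\pi/2$. The mean value theorem now gives $|S_n-\hat S_n|<0.026\,n^{-3}$, and then
\begin{equation}
|s_n(k)-\hat s_n(k)|<0.02\,n^{-10/3}\qquad\mbox{for all }k>0 .\label{err}
\end{equation}

The function $\hat s_n$ increases with $k$, because $\delta$ decreases. For a given depth, let $\hat k\ge0$ solve $\hat k^2+\hat s_n(\hat k)=v^{1/3}$, and let $k$ be the true value. Then $k^2-\hat k^2=\hat s_n(\hat k)-s_n(k)$, which by monotonicity lies between $0$ and $\hat s_n(k)-s_n(k)$. If there is no solution, set $\hat k=0$. The same conclusion then holds, since $k^2<\hat s_n(0)-s_n(k)$. We have thus shown:

\begin{theorem}
Every excited level of the well (\ref{tri}) is given by (\ref{curve}), with $s_n$ equal to the explicit function (\ref{hat}) up to the error (\ref{err}). At every depth for which the level exists,
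\[
\left|E_n+\hat k^2v^{2/3}\right|<0.02\,v^{2/3}\,n^{-10/3}.
\]
\end{theorem}

\section{Results and Discussion}

Theorem 1 shows that the ground state of the triangular well limits every level of every convex well. Since $I(E)$ is strictly increasing, the inequalities enclose the energies themselves. In (\ref{T1}) both slopes may be replaced by any upper bound $F$ for $|V'|$ on $\Omega$. The function $I(E)-\frac2\pi\sigma(\sqrt{-E}\,F^{-1/3})$ increases with $E$, and the energy at which it equals $n$ is a lower limit for $E_n$.

For confining convex potentials, the correction to the Bohr--Sommerfeld value $n+\frac12$ ranges over exactly $[-0.0635\ldots,\frac12)$. This replaces the bounded remainders of [5--7] by optimal constants. For $p\ge1$ it also proves and sharpens the bound found in [8] for $|x|^p$. The upper limit $n+1$ rests on Makai's idea. The lower limits (\ref{T1}) and (\ref{T2}), which depend on the classically forbidden region, and their cases of equality are to our knowledge new.

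Theorem 2 fixes the number of levels of a convex well exactly whenever the fractional part of $I(0)$ exceeds $0.1882$, and leaves at most two values otherwise. For all log-concave wells it shows that $N$ is the integer part of $I(0)$ or one more, the behaviour seen in [10] for the Fermi well. The zero-energy comparison used in its proof belongs to the circle of ideas of [12]. We have not been able to consult those papers, and the one-sided estimate $D\ge\pi-j$ may have a counterpart there.

The results carry over to three dimensions. Let $V(r)\le0$ be a central potential whose even extension is a convex or log-concave well. Its S-wave states are the odd states of the extension. With $I_s=\pi^{-1}\int_0^\infty\sqrt{-V}\,dr$, their number obeys
\begin{equation}
\lceil I_s-j/\pi\rceil\le N_s\le\lceil I_s-\tfrac12\rceil,
\end{equation}
where $j/\pi=0.594\ldots$ for convex wells and $0.765\ldots$ for log-concave wells. The logarithmic terms of [9] thus disappear for these classes, which contain the exponential and P\"oschl--Teller test potentials of that paper. The limits of [9] remain more general, since they need only monotonicity. Potentials with a Coulomb singularity are not covered by our argument.

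For the triangular well, $I(0)=4\sqrt v/(3\pi)$. Theorem 2 places the depth $v_n$ at which the $n$-th level appears between $(3\pi n/4)^2$ and $(3\pi(n+\eta)/4)^2$. The exact depths follow from (\ref{u}) at $k=0$, where $u_0\propto\sqrt t\,J_{-1/3}(S)$ and $u_0'\propto t\,J_{2/3}(S)$. Thus $\frac23\sqrt{v_n}$ runs through the positive zeros of $J_{-1/3}$ for odd $n$, and of $J_{2/3}$ for even $n\ge2$. Table 1 lists the first four. The depths reported in [1] lie below the lower limit, in agreement with the criticism in [2].

Finally, since $s_n>(3\pi n/4)^{2/3}$, Theorem 3 gives the height $E_n+v$ of each excited level above the bottom with a relative error below $0.012\,n^{-4}$. This holds uniformly from the threshold of binding to infinite depth.

\begin{table}[hbt]
\begin{center}
{\bf Table 1}

\medskip
{\bf Depths at which the excited levels of the triangular well appear}

\medskip
\begin{tabular}{|c|c|c|c|c|c|}\hline
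$n$&Bessel zero&Lower limit&Exact $v_n$&Upper limit&Ref.~[1]\\\hline
1&1.86635&5.55&7.84&7.84&4.28\\\hline
2&3.37561&22.21&25.64&26.58&20.62\\\hline
3&4.98785&49.96&55.98&56.43&\\\hline
4&6.53026&88.83&95.95&97.38&\\\hline
\end{tabular}
\end{center}
\end{table}

\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Rao N A and Kagali B A 2008 On the genuine bound states of a non-relativistic particle in a linear finite range potential {\it Electron. J. Theor. Phys.} {\bf 5} 169, arXiv:0808.2427
\item Castro L B and de Castro A S 2010 On the bound-state spectrum of a nonrelativistic particle in the background of a short-ranged linear potential, arXiv:1003.2993
\item Yafaev D R 2010 The semiclassical limit of eigenfunctions of the Schr\"odinger equation and the Bohr--Sommerfeld quantization condition, revisited, arXiv:1009.1378
\item Kristiansen K U and Szmolyan P 2025 A dynamical systems approach to WKB-methods: The eigenvalue problem for a single well potential, arXiv:2501.10707
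\item Hartman P 1952 On the zeros of solutions of second order linear differential equations {\it J. London Math. Soc.} {\bf 27} 492
\item Titchmarsh E C 1962 {\it Eigenfunction Expansions Associated with Second-Order Differential Equations} Part I, 2nd edn (Oxford: Clarendon) ch VII
\item Wei L 2026 Sharp observation time for wave equations with an inverse-square boundary potential, arXiv:2610.39475
\item del Valle J C and Turbiner A V 2021 Power-like potentials: from the Bohr--Sommerfeld energies to exact ones {\it Int. J. Mod. Phys. A} {\bf 36} 2150221; see also Turbiner A V 2024, arXiv:2409.03081, Sec.~III
\item Brau F and Calogero F 2002 Upper and lower limits for the number of S-wave bound states in an attractive potential, arXiv:math-ph/0210046
\item Ahmed Z, Kumar S, Goswami T and Hajirnis S 2019 Symmetric Fermi-type potential, arXiv:1904.02284
\item Makai E 1939 \"Uber eine Eigenwertabsch\"atzung bei gewissen homogenen linearen Differentialgleichungen zweiter Ordnung {\it Compositio Math.} {\bf 6} 368
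\item Elbert \'A 1967 On the zeros of the solutions of the differential equation $y''+q(x)y=0$, where $[q(x)]^\nu$ is concave {\it Studia Sci. Math. Hungar.} {\bf 2} 293; see also 1969 {\it Acta Math. Acad. Sci. Hungar.} {\bf 20} 1
\item Weidmann J 1987 {\it Spectral Theory of Ordinary Differential Operators} Lecture Notes in Mathematics 1258 (Berlin: Springer)
\item Abramowitz M and Stegun I A 1965 {\it Handbook of Mathematical Functions} (New York: Dover) chs 9 and 10
\end{enumerate}

\end{document}
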